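\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\lan}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Interpolation of Hardy spaces]{Besicovitch sets and the interpolation
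of Hardy spaces in bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an irreducible bounded symmetric domain of tube type and rank at
least $2$, and let $1\le p_0<p_1\le\infty$. We prove that a real or complex
interpolation space between $H^{p_0}(D)$ and $H^{p_1}(D)$ contains $H^q(D)$ only
when $q\ge p_1$. Among all bounded symmetric domains, the products of balls are
the only ones whose spaces $H^p$, $1<p<\infty$, form an interpolation scale. The
proofs combine outer functions with the Besicovitch construction that Ballesta
Yag\"ue and Garrig\'os applied to the Cauchy--Szeg\H{o} projection.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded symmetric domain in its circular convex realization, with
Shilov boundary $\Sigma$ and invariant probability measure $\sigma$ on $\Sigma$.
For $1\le p\le\infty$, the Hardy space $H^p=H^p(D)$ consists of the holomorphic
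functions in $D$ with
\[
\|f\|_p:=\sup_{0<t<1}\|f(t\,\cdot)\|_{L^p(\sigma)}<\infty .
\]
Boundary values identify it with a closed subspace of $L^p(\sigma)$, and
polynomials are dense in it when $p<\infty$. Throughout the paper
\[
1\le p_0<p_1\le\infty,\qquad 0<\theta<1,\qquad
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\]
We study the \emph{interpolation problem} for these spaces, which asks whether
\begin{equation}\label{int}
[H^{p_0},H^{p_1}]_\theta=H^{p_\theta}\qquad\text{and}\qquad
(H^{p_0},H^{p_1})_{\theta,p_\theta}=H^{p_\theta}.
\end{equation}
In other words, we ask whether the theorems of Riesz--Thorin and Marcinkiewicz
apply to operators that are defined only on holomorphic functions.

The inclusions ``$\subset$'' in \eqref{int} are inherited from $L^p$. For the
opposite ones, recall from \cite{BL} that the complex and real spaces of
parameter $\theta$ are all contained in $(H^{p_0},H^{p_1})_{\theta,\infty}$. This
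is the space of those $f$ for which
\[
K(\eta,f):=\inf\big\{\|f_0\|_{p_0}+\eta\|f_1\|_{p_1}:\
f=f_0+f_1,\ f_i\in H^{p_i}\big\}
\]
is $O(\eta^\theta)$. A weak form of \eqref{int} is therefore the inclusion
\begin{equation}\label{incl}
H^q\subset (H^{p_0},H^{p_1})_{\theta,\infty},
\end{equation}
where $q$ is allowed to exceed $p_\theta$. It is obvious for $q\ge p_1$. Our main
result is that in higher rank nothing more is true.

\begin{theorem}\label{th1}
Let $D$ be irreducible, of tube type and of rank $r\ge2$, and let
$1\le q\le\infty$. Then \eqref{incl} holds if and only if $q\ge p_1$. In
particular, both identities in \eqref{int} fail for all $p_0$, $p_1$ and $\theta$.
\end{theorem}

For the unit disc, interpolation of operators on Hardy spaces goes back to
Thorin and to Salem and Zygmund \cite{SZ}. There \eqref{int} holds for all
exponents, the case $p_1=\infty$ being due to Jones \cite{J}; see also Pisier
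\cite{P}. Kislyakov and Xu \cite{KX} obtained real interpolation between $H^1$
and $H^\infty$ in the bidisc. For products of balls and $1<p_0<p_1<\infty$,
\eqref{int} follows from the $L^p$-boundedness of the Cauchy--Szeg\H{o}
projection, proved by Kor\'anyi and V\'agi \cite{KV}.

This last argument is not available for the domains in Theorem \ref{th1}.
B\'ekoll\'e and Bonami \cite{BB} found that their projection is unbounded in
$L^p$ for $p\ne2$, and Ballesta Yag\"ue and Garrig\'os \cite{BG} showed that it
does not even map $L^\infty$ into $L^q$ for any $q>2$. Such results do not decide
\eqref{int}: in the disc the projection is unbounded in $L^1$ and $L^\infty$, and
yet $H^1$ and $H^\infty$ interpolate. To our knowledge, \eqref{int} had been
neither proved nor disproved for any irreducible domain of higher rank and any
pair of exponents. For Bergman spaces in tubes over symmetric cones there are
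positive results in a range of exponents \cite{BGN}. The closest negative result
that we know is infinite-dimensional, namely the failure of interpolation for
$H^p(\T^\infty)$, due to Bayart and Masty\l{}o \cite{BM}.

A variant of the proof applies to domains that are not of tube type. It leads to
the following classification.

\begin{theorem}\label{th2}
For a bounded symmetric domain $D$, the following are equivalent:
\begin{enumerate}
\item $D$ is a product of Euclidean balls;
\item \eqref{int} holds for all $1<p_0<p_1<\infty$ and $0<\theta<1$;
\item \eqref{incl} holds with $q=2$, for some $p_0<2<p_1$ and some $0<\theta<1$.
\end{enumerate}
\end{theorem}

The obstruction is already present for band-limited functions. Given an open
convex set $\Gamma\subset\R^n$, let $L^p_\Gamma$ be the space of functions in
$L^p(\R^n)$ whose spectrum (the support of the Fourier transform) lies in
$\overline\Gamma$. This is a Paley--Wiener space when $\Gamma$ is a ball, and the
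Hardy space of the tube $\R^n+i\Gamma$ when $\Gamma$ is a symmetric cone.

\begin{theorem}\label{th3}
Let $\Gamma$ be a ball in $\R^n$, $n\ge2$, or an irreducible symmetric cone of
rank $r\ge2$. Then, for all $p_0$, $p_1$ and $\theta$,
\[
L^{p_\theta}_\Gamma\not\subset(L^{p_0}_\Gamma,L^{p_1}_\Gamma)_{\theta,\infty}.
\]
\end{theorem}

The geometric idea comes from \cite{BG}, where Fefferman's counterexample for
the ball multiplier \cite{F} is localized and adapted to cones. Large modulations
and random signs replace the cone by many tangent half-spaces, and one places
tubes normal to these half-spaces so that they overlap heavily in one region and
are disjoint in another. In \cite{BG} and \cite{F} the two regions are linked by
the tail of the Hilbert transform. Here we have to exclude \emph{every}
decomposition $f=f_0+f_1$, and we link them by analytic continuation instead.
To reach all exponents, we put on each tube an outer function whose modulus is a
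power of the overlap function. This step is related to the theorem of Cwikel,
McCarthy and Wolff \cite{CMW}, according to which two weighted Hardy spaces in
the disc interpolate only if the logarithm of the ratio of the weights is in BMO.

The paper is organized as follows. The basic construction is carried out in
\S\ref{S2}, where we prove Theorem \ref{th3} for balls. In \S\ref{S3} we apply it
to symmetric cones and obtain Theorem \ref{th1} through the Cayley transform.
The remaining domains and Theorem \ref{th2} are the subject of \S\ref{S4}. We
close in \S\ref{S5} with an operator that is bounded at $p_0$ and $p_1$ and at no
exponent in between.

\section{Proof of Theorem \ref{th3} for balls}\label{S2}

\subsection{Two lemmas}
We need a Besicovitch family made of complete strips. The following one is
standard; compare \cite{Ke,W}.

\begin{lemma}\label{Lbes}
Let $k\ge1$ and $N=2^k$. There are $a_j\in[0,1]$ and $\beta_j\in[-1,0]$ such that
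the strips
\[
S_j=\{(t,s)\in\R^2:\ 0<s-a_jt-\beta_j<1/N\},\qquad j=1,\dots,N,
\]
are pairwise disjoint in the region $t\ge2$, while the part of $\bigcup_jS_j$
with $0\le t\le1$ has area at most $3/k$.
\end{lemma}

\begin{proof}
Let the functions $a_jt+\beta_j$ be
\[
\ell_\omega(t)=\sum_{i=1}^k\omega_i2^{-i}(t-i/k),\qquad \omega\in\{0,1\}^k.
\]
If $\omega$ and $\omega'$ first differ at the index $i$, and $t\ge2$, then
\[
|\ell_\omega(t)-\ell_{\omega'}(t)|\ge
(t-i/k)\Big(2^{-i}-\sum_{i<l\le k}2^{-l}\Big)\ge2^{-k}.
\]
This gives the disjointness. If $(i-1)/k\le t\le i/k$, the terms of
$\ell_\omega(t)$ with index $l\ge i$ add up to a number in $[-4\cdot2^{-i}/k,0]$.
So the section of $\bigcup_jS_j$ at $t$ is covered by $2^{i-1}$ intervals of
length $4\cdot2^{-i}/k+2^{-k}$, and has measure at most $2/k+2^{i-1-k}$.
Integrating in $t$ finishes the proof.
\end{proof}

The second lemma is a linear form of the classical Khinchin--Ostrowski theorem.
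Integrals over the circle $\T$ are taken with normalized arc length.

\begin{lemma}\label{LKO}
Let $J\subset\T$ have positive measure and let $\chi\in C(\T)$. For each
$\delta>0$ there is $C_\delta$ such that every bounded holomorphic function $G$
in the disc satisfies
\[
\Big|\int_\T G\chi\Big|\le\delta\int_\T|G|+C_\delta\int_J|G| .
\]
\end{lemma}

\begin{proof}
Otherwise there are $G_i$ with $\int_\T|G_i|=1$, $|\int_\T G_i\chi|>\delta$ and
$\int_J|G_i|\to0$. For $z$ in a compact subset of the disc, the Poisson kernel
$P_z$ lies between two positive constants $c$ and $C$. Hence
\[
\log|G_i(z)|\le\int_\T P_z\log|G_i|\le C-c\int_J\log^-|G_i|\longrightarrow-\infty .
\]
So each Fourier coefficient of $G_i$ tends to $0$. Approximating $\chi$ uniformly
by trigonometric polynomials, we get $\int_\T G_i\chi\to0$, a contradiction.
\end{proof}

Now let $G$ be bounded and holomorphic in the upper half-plane, $\chi\in C_c(\R)$,
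and $L\ge0$ an integer. Applying the lemma to $G(t)(t+i)^{-2L}$ in the variable
$(t-i)/(t+i)$, we obtain
\begin{equation}\label{KO}
\Big|\int_\R G\chi\,dt\Big|\le\delta\int_\R\frac{|G(t)|\,dt}{(1+t^2)^{L+1}}
+C_\delta\int_0^1|G(t)|\,dt,
\end{equation}
where $C_\delta$ depends only on $\delta$, $\chi$ and $L$.

\subsection{The main construction}
Write the points of $\R^n$, $n\ge2$, as $x=(t,s,x')\in\R\times\R\times\R^{n-2}$.
We call an open convex set $\Gamma$ \emph{curved} if there are a bounded family
of vectors $\nu(a)=(1,a,\nu'(a))$ and points $\bn(a)\in\partial\Gamma$, for
$0\le a\le1$, such that
\begin{equation}\label{curved}
\bigcup_{\la>0}\la\big(\Gamma-\bn(a)\big)=\Pi(a):=\{\xi:\lan\xi{\nu(a)}>0\}.
\end{equation}
By convexity, the sets in this union increase with $\la$. We denote by
$\cA(\Gamma)$ the space of bounded continuous functions with spectrum in
$\overline\Gamma$, and we fix the weight $W(x)=(1+|x|^2)^{-n}$.

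\begin{proposition}\label{Pmain}
Let $\Gamma$ be curved and $1\le q<p<\infty$. There are a constant $C$ and a ball
$\B\subset\R^n$ with the following property. For every $\eta>0$ there exist
$\la>0$, a function $f\in L^1$ with $\widehat f\in C_c(\la\Gamma)$, and a
function $\phi$ with $|\phi|\le C\one_\B$, such that
\begin{equation}\label{big}
\|f\|_q\le C,\qquad \Big|\int f\phi\,dx\Big|\ge\frac12,
\end{equation}
while
\begin{equation}\label{small}
\Big|\int g\phi\,dx\Big|\le\eta\,\|gW\|_p\qquad\text{for all }g\in\cA(\la\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
Constants denoted by $C$ depend only on $\Gamma$, $p$ and $q$.

\smallskip\noindent\emph{Step 1: tubes.}
Take the strips of Lemma \ref{Lbes}, with $k$ to be chosen later. Let $\nu_j$,
$\bn_j$ and $\Pi_j$ correspond to $a=a_j$, and set
\[
Y_j=\{0\}\times(\beta_j,\beta_j+1/N)\times(0,1)^{n-2},\qquad
T_j=Y_j+\R\nu_j,\qquad m=\sum_j\one_{T_j}.
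\]
The parametrization $x=y+t\nu_j$ of $T_j$ has Jacobian $1$, and $t$ is the first
coordinate of $x$. Thus $m$ has integral $1$ over each hyperplane
$t=\text{const}$. Moreover, $m\le1$ for $t\ge2$, and $1+|x|^2\le C(1+t^2)$ on
$T:=\bigcup_jT_j$. The set $E=T\cap\{0\le t\le1\}$ satisfies $|E|\le C/k$.

\smallskip\noindent\emph{Step 2: outer functions.}
On each line $y+\R\nu_j$, $y\in Y_j$, we have $1\le m\le N$. Let
$F_j(y+t\nu_j)$ be the boundary value at $\zeta=t$ of the outer function
\[
\exp\Big[\Big(\frac1q-\frac12\Big)\frac1{\pi i}\int_\R
\Big(\frac1{\tau-\zeta}-\frac\tau{1+\tau^2}\Big)\log m(y+\tau\nu_j)\,d\tau\Big],
\qquad\Im\zeta>0.
\]
Then $F_j$ is measurable and $|F_j|=m^{1/q-1/2}$ a.e.\ on $T_j$. Along each of
these lines, both $F_j$ and $1/F_j$ belong to $H^\infty$ of the upper half-plane.
Fix a continuous function $\chi$, supported in $[2,3]$, with integral $1$. Define
\[
A_j=\frac{F_j}{(t+i)^2}\,\one_{T_j},\qquad
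B_j=\frac{(t+i)^2\chi(t)}{F_j}\,\one_{T_j}.
\]
The tubes are disjoint for $t\ge2$, so $|F_j|=1$ there. Consequently, for a
fixed ball $\B$,
\begin{equation}\label{AB}
\sum_j|B_j|\le C\one_\B,\qquad \int A_jB_j\,dx=\frac1N,\qquad
A_jB_l=0\ \ (j\ne l).
\end{equation}
The choice of $|F_j|$ gives
\begin{equation}\label{sq}
\int\Big(\sum_j|A_j|^2\Big)^{q/2}dx=\int\frac{m}{(1+t^2)^q}\,dx\le\pi .
\end{equation}

\smallskip\noindent\emph{Step 3: modulations.}
The function $A_j$ is in $L^1\cap L^\infty$, and along the lines in the direction
$\nu_j$ it belongs to $H^1$ of the upper half-plane. By Fubini's theorem,
$\widehat{A_j}$ vanishes outside $\Pi_j$. Take $\psi$ with
$\widehat\psi\in C^\infty_c$ and $\widehat\psi(0)=1$, put
$\psi_\kappa=\kappa^{-n}\psi(\cdot/\kappa)$, and let
\[
f_j=e^{2\pi i\kappa t}\,(A_j*\psi_\kappa).
\]
Then $\widehat{f_j}\in C_c(\Pi_j)$, and $f_j\to A_j$ in $L^q$ as $\kappa\to0$. We
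fix $\kappa>0$ so small that
\[
\sum_j\|f_j-A_j\|_q\le1\qquad\text{and}\qquad
\sum_{j,l}\int|f_j-A_j|\,|B_l|\,dx\le\frac12 .
\]
By \eqref{curved}, we can then fix $\la$ so that the spectrum of each $f_j$ lies
in $\la(\Gamma-\bn_j)$. With $e_j(x)=e^{2\pi i\la\lan x{\bn_j}}$ and independent
random signs $\e=(\e_j)$, define
\[
f_\e=\sum_j\e_j\,e_jf_j,\qquad \phi_\e=\sum_j\e_j\,\overline{e_j}B_j .
\]
Thus $\widehat{f_\e}\in C_c(\la\Gamma)$. From \eqref{AB}, \eqref{sq} and
Khintchine's inequality,
\begin{equation}\label{fe}
|\phi_\e|\le C\one_\B,\qquad \Big|\int f_\e\phi_\e\,dx\Big|\ge\frac12,
\qquad \E\|f_\e\|_q\le C,
\end{equation}
where the first two bounds hold for every $\e$.

\smallskip\noindent\emph{Step 4: the upper bound.}
Let $\eta_\e<\infty$ be the best constant in \eqref{small} for $\phi=\phi_\e$.
Choose $g_\e\in\cA(\la\Gamma)$ with $\|g_\e W\|_p\le1$ and
$\int g_\e\phi_\e\,dx\ge\eta_\e/2$, and put
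\[
g_j=\E(\e_jg_\e)\in\cA(\la\Gamma),\qquad \bg=\Big(\sum_j|g_j|^2\Big)^{1/2}.
\]
Since $\bg^2=\E\big(g_\e\sum_j\e_j\overline{g_j}\big)$ and $p>1$, the
inequalities of H\"older and Khintchine give the pointwise bound
\begin{equation}\label{khin}
\bg\le C\,\big(\E|g_\e|^p\big)^{1/p}.
\end{equation}
Hence $\|\bg W\|_p\le C$. We also have
\[
\tfrac12\,\E\,\eta_\e\le\sum_j\int\overline{e_j}\,g_jB_j\,dx .
\]

The function $\overline{e_j}g_j$ is bounded and continuous, and by \eqref{curved}
its spectrum lies in $\overline{\Pi_j}$. Its restriction to any line $y+\R\nu_j$
therefore has spectrum in $[0,\infty)$, and so belongs to $H^\infty$ of the upper
half-plane. For $y\in Y_j$ we apply \eqref{KO}, with $L=n$ and the fixed test
function $(t+i)^2\chi(t)$, to
\[
G(t)=(\overline{e_j}\,g_j/F_j)(y+t\nu_j).
\]
We then integrate in $y$ and sum in $j$. By the Cauchy--Schwarz inequality,
\[
\sum_j\one_{T_j}\frac{|g_j|}{|F_j|}\le \bg\,m^{1/2}\,m^{1/2-1/q}=\bg\,m^{1-1/q}
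\qquad\text{on }T.
\]
With $d\mu=(1+t^2)^{-1}\one_T\,dx$, the result is
\[
\E\,\eta_\e\le C\delta\int\bg W\,m^{1-1/q}\,d\mu
+C\,C_\delta\int_E\bg W\,m^{1-1/q}\,d\mu .
\]
Now $\mu(\R^n)\le\int m\,d\mu=\pi$. For any measurable set $Z$, H\"older's
inequality gives
\[
\int_Z\bg W\,m^{1-1/q}\,d\mu\le\pi^{1-1/q}\,\|\bg W\|_p\;\mu(Z)^{1/q-1/p}.
\]
Taking $Z=\R^n$ and $Z=E$, we conclude that
\[
\E\,\eta_\e\le C\delta+C\,C_\delta\,k^{1/p-1/q}.
\]
Choose first $\delta$ and then $k$ so that the right side is at most $\eta/3$. By
\eqref{fe} and Chebyshev's inequality, some $\e$ satisfies both $\eta_\e\le\eta$
and $\|f_\e\|_q\le3C$. This proves the proposition.
\end{proof}

\subsection{Conclusion of the proof}\label{S23}
The unit ball is curved, with $\nu(a)=(1,a,0)$ and $\bn(a)=-\nu(a)/|\nu(a)|$, and
hence so is every ball. We prove the assertion of Theorem \ref{th3} for an
arbitrary curved set $\Gamma$.

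Suppose that the inclusion holds. By the closed graph theorem, the
$K$-functional of the couple $(L^{p_0}_\Gamma,L^{p_1}_\Gamma)$ satisfies
\begin{equation}\label{Kf}
K(\eta,f)\le C\eta^\theta\|f\|_{p_\theta},\qquad\eta>0,\quad f\in L^{p_\theta}_\Gamma.
\end{equation}
A dilation shows that \eqref{Kf} holds, with the same constant, for every set
$\la\Gamma$. Take $\la$, $f$ and $\phi$ from Proposition \ref{Pmain}, with
$q=p_\theta<p<p_1$. Since $W\in L^1\cap L^\infty$, we have
$\|gW\|_p\le C\|g\|_{p_1}$. After mollifying $g$, we see from \eqref{small} that
$|\int g\phi|\le C\eta\|g\|_{p_1}$ for all $g\in L^{p_1}_{\la\Gamma}$. So every
decomposition $f=f_0+f_1$ with $f_i\in L^{p_i}_{\la\Gamma}$ satisfies
\[
\frac12\le\Big|\int f\phi\,dx\Big|\le C\big(\|f_0\|_{p_0}+\eta\|f_1\|_{p_1}\big).
\]
Together with \eqref{big} and \eqref{Kf} this yields $1\le C\eta^\theta$, which
is false for small $\eta$.\qed

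\section{Extension to symmetric cones and proof of Theorem \ref{th1}}\label{S3}

\subsection{Symmetric cones are curved}\label{S31}
We refer to \cite{FK} for Jordan algebras. Let $\Omega$ be the cone of a simple
Euclidean Jordan algebra $V$ of dimension $n$ and rank $r\ge2$, with identity
$\be$, determinant $\Delta$ and inner product $\lan xy=\operatorname{tr}(xy)$.
Fix a Jordan frame $c_1,\dots,c_r$, and an element $w$ of the Peirce space
$V_{12}$ with $|w|^2=2$. Then $c_1w=c_2w=w/2$ and $w^2=c_1+c_2$; see
\cite[Ch.~IV]{FK}. For real numbers $x,y$, not both zero, the element
\[
\bc(x,y)=x^2c_1+xy\,w+y^2c_2
\]
has trace $x^2+y^2$ and square $(x^2+y^2)\bc(x,y)$. It is therefore a positive
multiple of a primitive idempotent.

Choose an orthonormal basis of $V$ that starts with $c_1$ and $w/\sqrt2$. The
first two coordinates of $\nu(a)=\bc(1,a/\sqrt2)$ are then $1$ and $a$. It is
shown in \cite[\S3]{BG} that every primitive idempotent $c$ satisfies
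\[
\bigcup_{\la\ge1}\big(\Omega-\la(\be-c)\big)=\{\xi\in V:\lan\xi c>0\}.
\]
Hence \eqref{curved} holds with $\bn(a)=\be-\nu(a)/\operatorname{tr}\nu(a)$. In
view of \S\ref{S23}, the proof of Theorem \ref{th3} is complete.

\subsection{Transfer to the bounded domain}
For a bounded symmetric domain $D$ and $\phi\in L^\infty(\sigma)$, write
\[
\|\phi\|_{p,*}=\sup\Big\{\Big|\int_\Sigma g\phi\,d\sigma\Big|:\
g\in H^p,\ \|g\|_p\le1\Big\}.
\]
This quantity decreases as $p$ increases. Given $1\le q<p<\infty$, we say that
$D$ \emph{separates} $q$ from $p$ if there is $c>0$ such that, for each $\eta>0$,
some $\phi$ satisfies
\begin{equation}\label{sep}
\|\phi\|_\infty\le1,\qquad\|\phi\|_{q,*}\ge c,\qquad\|\phi\|_{p,*}\le\eta .
\end{equation}

\begin{lemma}\label{Lsep}
If $D$ separates $q$ from some $p\le p_1$, then \eqref{incl} fails.
\end{lemma}

\begin{proof}
Take $\phi$ as in \eqref{sep}. Every $f\in H^{p_0}$ satisfies
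$|\int f\phi\,d\sigma|\le K(\eta,f)$. If \eqref{incl} were true, the closed graph
theorem would give $c\le\|\phi\|_{q,*}\le C\eta^\theta$ for all $\eta>0$.
\end{proof}

\begin{proposition}\label{Ptube}
An irreducible domain of tube type and rank $r\ge2$ separates $q$ from $p$
whenever $1\le q<p<\infty$.
\end{proposition}

\begin{proof}
We use the following facts from \cite[\S X.2]{FK}. The Cayley transform
$\Phi(z)=(z-i\be)(z+i\be)^{-1}$ is holomorphic near the closure of the tube
$V+i\Omega$, and maps the tube biholomorphically onto $D$. It maps $V$ onto an
open subset of full measure in $\Sigma$, to which $\Phi^{-1}$ extends
continuously. The measure $\sigma$ corresponds to $\rho(x)\,dx$, where $\rho$ is
a constant multiple of $\Delta(\be+x^2)^{-n/r}$. In particular,
$C^{-1}W\le\rho\le C$.

Take $f$ and $\phi$ from Proposition \ref{Pmain}, noting that $\la\Omega=\Omega$.
Since $\widehat f\in C_c(\Omega)$, the function $f$ extends to an entire function
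that is bounded in the tube. So $\tilde f=f\circ\Phi^{-1}$ belongs to
$H^\infty(D)$, and $\|\tilde f\|_q\le C$. Let
$\tilde\phi=(\phi/\rho)\circ\Phi^{-1}$. As $|\phi|\le C\one_\B$, we have
$\|\tilde\phi\|_\infty\le C$, and \eqref{big} gives
$\|\tilde\phi\|_{q,*}\ge C^{-1}$.

If $g$ is a polynomial, then $g\circ\Phi$ is bounded and holomorphic in the tube
and continuous in its closure. Since $\Omega$ is self-dual, its restriction to
$V$ lies in $\cA(\Omega)$. By \eqref{small} and the bound $W^p\le C\rho$,
\[
\Big|\int_\Sigma g\tilde\phi\,d\sigma\Big|=\Big|\int_V(g\circ\Phi)\,\phi\,dx\Big|
\le C\eta\,\|g\|_{L^p(\sigma)} .
\]
By density, $\|\tilde\phi\|_{p,*}\le C\eta$. A fixed multiple of $\tilde\phi$
therefore satisfies \eqref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
If $q\ge p_1$, then $H^q\subset H^{p_0}\cap H^{p_1}$ and \eqref{incl} holds. If
$q<p_1$, choose $p\in(q,p_1)$ and combine Proposition \ref{Ptube} with Lemma
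\ref{Lsep}.\qed

\section{Domains that are not of tube type}\label{S4}

For these domains we work with $q=2$, where no outer factor is needed. The
half-planes of \S\ref{S2} are replaced by discs attached to the Shilov boundary,
and the modulations by holomorphic Gaussians.

\subsection{The Siegel realization}
Let $D$ be irreducible, of rank $r\ge2$, and not of tube type. We recall its
unbounded model; see \cite{KW}, \cite{Ko} and \cite[\S10]{Lo}. There are a Jordan
algebra $V$ as in \S\ref{S31}, a finite-dimensional complex Hilbert space
$U\ne\{0\}$, and a linear map $R$ from $V$ to the self-adjoint operators on $U$,
such that
\[
R(\be)=I,\qquad 2R(xy)=R(x)R(y)+R(y)R(x).
\]
Define the Hermitian map $Q:U\times U\to V_\C$ by
$\lan{Q(u,v)}x=(R(x)u\,|\,v)$ for $x\in V$, where $\lan\cdot\cdot$ is extended
bilinearly and $Q$ is linear in $u$. Then $Q(u,u)\in\overline\Omega$, and a
Cayley transform $\Phi$ maps
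\[
\cS=\{(z,u)\in V_\C\times U:\ \Im z-Q(u,u)\in\Omega\}
\]
biholomorphically onto $D$. The map $\Phi$ is holomorphic near $\overline\cS$. It
takes $X=\{\Im z=Q(u,u)\}$ onto an open subset of full measure in $\Sigma$, to
which $\Phi^{-1}$ extends continuously. In the coordinates $x=(\Re z,u)$ on $X$,
the measure $\sigma$ becomes $\rho(x)\,dx$, with $\rho$ continuous and strictly
positive. We use $\Phi$ to identify functions on $D$ and on $\cS$.

The operators $R(c_i)$ are orthogonal projections with sum $I$. Let $U_i$ be
their ranges, numbered so that $U_1\ne\{0\}$. The relations satisfied by $w$ show
that $R(w)$ interchanges $U_1$ and $U_2$ isometrically, and vanishes on the
orthogonal complement of $U_1\oplus U_2$. We may thus write $u=(u_1,u_2,u')$ with
$u_1,u_2\in\C^b$, $b\ge1$, and $R(w)u=(u_2,u_1,0)$. For $a\in\R$ this gives
\begin{equation}\label{Qa}
\lan{Q(u,v)}{\bc(a,-1)}=(u_2-au_1\,|\,v_2-av_1).
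\end{equation}
Let $t$ and $s$ be the real parts of the first entries of $u_1$ and $u_2$. We
take them as the first two real coordinates on $X$.

\subsection{The construction for $q=2$}

\begin{proposition}\label{Pnon}
Such a domain $D$ separates $2$ from $p$ whenever $2<p<\infty$.
\end{proposition}

\begin{proof}
Constants $C$ and $c>0$ depend only on $D$ and $p$. Take the strips of Lemma
\ref{Lbes}, and let $T_j=\{x\in X:(t,s)\in S_j\}$. If a common number
$\tau\in[0,1]$ is added to all the $\beta_j$, the mean value in $\tau$ of each
$\sigma(T_j)$ is at most $1/N$. So, after a translation, we may assume that
\begin{equation}\label{sigT}
\sum_j\sigma(T_j)\le1 .
\end{equation}
Let $Y_j$ be the set of $x\in T_j$ with $\frac14<t<\frac34$ and with all the real
coordinates other than $t,s$ in $(0,1)$. Then $|Y_j|=1/(2N)$.

\smallskip\noindent\emph{Step 1: Gaussians.}
Put $\bn_j=\bc(a_j,-1)\in\overline\Omega$ and $u^{(j)}=u_2-a_ju_1\in\C^b$. For
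$\la>N^2$, let $\alpha$ run over the points of $\la^{-1/2}\mathbb Z^b$ in the box
$P_j=(\beta_j,\beta_j+1/N)\times(-1,1)^{b-1}$, and define
\[
\Psi_{j\alpha}(z,u)=\exp\Big[\la\big(i\lan z{\bn_j}-u^{(j)}\cdot u^{(j)}
+4\alpha\cdot u^{(j)}-2\alpha\cdot\alpha\big)\Big],
\]
where the dot is the bilinear product in $\C^b$. By \eqref{Qa}, we have
$\Im\lan z{\bn_j}\ge|u^{(j)}|^2$ in $\overline\cS$. Hence
\[
|\Psi_{j\alpha}|\le\exp\big(-2\la|\Re u^{(j)}-\alpha|^2\big)
\quad\text{in }\overline\cS,
\]
with equality on $X$. So $\Psi_{j\alpha}\in H^\infty$ and
$\sum_\alpha|\Psi_{j\alpha}|\le C$.

Let $h_j=\sum_\alpha|\Psi_{j\alpha}|^2$. The first entry of $\Re u^{(j)}$ is
$s-a_jt$. On $Y_j$ we have $\Re u^{(j)}\in P_j$, and therefore $h_j\ge e^{-4b}$.
On $X\setminus\overline{T_j}$ we have $h_j\to0$ pointwise as $\la\to\infty$. By
\eqref{sigT} and dominated convergence, we can fix $\la$ so large that the random
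function $f_\e=\sum_{j,\alpha}\e_{j\alpha}\Psi_{j\alpha}$, with independent signs
$\e_{j\alpha}$, satisfies
\begin{equation}\label{f2}
\E\|f_\e\|_2^2=\sum_j\int h_j\,d\sigma\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: discs.}
Let $v_j=(e,a_je,0)\in U$, where $e=(1,0,\dots,0)\in\C^b$. For $(z,u)\in X$ and
$|\zeta|\le1$, put
\[
\gamma_j^\zeta(z,u)=\big(z+6i\zeta Q(v_j,u)+9iQ(v_j,v_j),\ u+3\zeta v_j\big).
\]
At this point the expression $\Im z-Q(u,u)$ takes the value
$9(1-|\zeta|^2)Q(v_j,v_j)$. So $\zeta\mapsto\gamma_j^\zeta(x)$ is an analytic
disc in $\overline\cS$ with boundary in $X$. By \eqref{Qa}, the functions
$\lan z{\bn_j}$ and $u^{(j)}$ are unchanged by $\gamma_j^\zeta$, so that
\begin{equation}\label{inv}
\Psi_{j\alpha}\circ\gamma_j^\zeta=\Psi_{j\alpha}.
\end{equation}
For $|\zeta|=1$, the map $\gamma_j^\zeta$ is a bijection of $X$ that preserves
$dx$. It moves $(t,s)$ by $3(\Re\zeta)(1,a_j)$, and hence preserves $T_j$. All
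the sets $\gamma^\zeta_j(Y_j)$, $|\zeta|=1$, lie in a fixed ball $\B\subset X$.

Fix a continuous $\chi\ge0$ on $\T$, with integral $1$ and supported where
$\Re\zeta\ge2/3$. Define
\[
B_j=\int_\T\one_{\gamma_j^\zeta(Y_j)}\,\chi(\zeta),\qquad
\phi_\e=\frac1\rho\sum_{j,\alpha}\e_{j\alpha}\overline{\Psi_{j\alpha}}\,B_j .
\]
We have $0\le B_j\le1$, and the $B_j$ vanish outside the disjoint sets
$\B\cap T_j\cap\{t\ge2\}$. Thus $\|\phi_\e\|_\infty\le C$. By \eqref{inv},
\[
\E\int f_\e\phi_\e\,d\sigma=\sum_j\int h_jB_j\,dx=\sum_j\int_{Y_j}h_j\,dx
\ge\frac{e^{-4b}}2 .
\]
By \eqref{f2} and the Cauchy--Schwarz inequality, $\E\|\phi_\e\|_{2,*}^2\ge c$.
Since also $\|\phi_\e\|_{2,*}\le C$ for every $\e$, we obtain, with a smaller $c$,
\begin{equation}\label{prob}
\mathbb P\big(\|\phi_\e\|_{2,*}\ge c\big)\ge c .
\end{equation}

\smallskip\noindent\emph{Step 3: the upper bound.}
Choose polynomials $g_\e$ on $D$ with $\|g_\e\|_p\le1$ and
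$\int g_\e\phi_\e\,d\sigma\ge\frac12\|\phi_\e\|_{p,*}$. Put
\[
g_{j\alpha}=\E(\e_{j\alpha}g_\e),\qquad
\bg_j=\Big(\sum_\alpha|g_{j\alpha}|^2\Big)^{1/2},\qquad
\bg=\Big(\sum_j\bg_j^2\Big)^{1/2}.
\]
As in \eqref{khin}, and because $\rho\ge c$ on $\B$, we have
$\|\bg\|_{L^p(\B,dx)}\le C$. For $x\in Y_j$, the function
\[
G_{j,x}(\zeta)=\sum_\alpha\overline{\Psi_{j\alpha}(x)}\,
g_{j\alpha}\big(\gamma_j^\zeta(x)\big)
\]
is holomorphic near the closed unit disc, and
$|G_{j,x}(\zeta)|\le C\bg_j(\gamma_j^\zeta(x))$. By \eqref{inv},
\[
\tfrac12\,\E\|\phi_\e\|_{p,*}\le\sum_j\int_{Y_j}\Big(\int_\T G_{j,x}\,\chi\Big)dx .
\]
We apply Lemma \ref{LKO} with $J=\{\zeta\in\T:|\Re\zeta|\le1/12\}$. For
$\zeta\in J$, the set $\gamma_j^\zeta(Y_j)$ is contained in
\[
E=\B\cap\{0\le t\le1\}\cap\bigcup_lT_l,
\]
and $|E|\le C/k$. The function $m=\sum_j\one_{T_j}$ satisfies $\int_\B m\,dx\le C$
and $\sum_j\one_{T_j}\bg_j\le\bg\,m^{1/2}$. Therefore
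\[
\E\|\phi_\e\|_{p,*}\le C\delta\int_\B\bg\,m^{1/2}dx+C\,C_\delta\int_E\bg\,m^{1/2}dx
\le C\delta+C\,C_\delta\,k^{1/p-1/2}.
\]
The right side can be made arbitrarily small. By \eqref{prob} and Chebyshev's
inequality, a fixed multiple of some $\phi_\e$ satisfies \eqref{sep} with $q=2$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Assume (1). By \cite{KV} and Fubini's theorem, the Cauchy--Szeg\H{o} projection
of $D$ maps $L^p(\sigma)$ boundedly onto $H^p$ for all $1<p<\infty$. So (2)
follows from the corresponding identities for $L^p$. Clearly (2) implies (3).

Now suppose that (1) fails. The irreducible domains of rank $1$ are the balls, so
$D=D'\times D''$, where $D'$ is irreducible of rank at least $2$ and $D''$ may be
a point. The restriction $f\mapsto f(\cdot,0)$ is a contraction from $H^p(D)$ to
$H^p(D')$ for every $p$, and it is onto. Hence, if (3) held for $D$, it would
also hold for $D'$. This is impossible by Lemma \ref{Lsep} and Proposition
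\ref{Ptube} or \ref{Pnon}.\qed

\begin{remark}
For an irreducible domain of rank $r\ge2$ that is not of tube type, we have
disproved \eqref{incl} when $q\le2<p_1$. The argument does not decide the cases
$2<q<p_1$ and $q<p_1\le2$ for these domains.
\end{remark}

\section{An application: operators on $H^p$ spaces}\label{S5}

The failure of the Riesz--Thorin theorem can be witnessed by a single operator,
at all intermediate exponents at once.

\begin{corollary}
Let $D$ be as in Theorem \ref{th1}, and let $1\le p_0<p_1\le\infty$. There is a
linear operator $T$ that maps $H^p$ boundedly into $L^p(0,1)$ for $p=p_0$ and
$p=p_1$, but for no $p\in(p_0,p_1)$.
\end{corollary}

\begin{proof}
Let $q_i\nearrow p_1$, with $1\le q_i<p_1$. By Proposition \ref{Ptube}, $D$
separates $q_i$ from an exponent smaller than $p_1$, with some constant
$\kappa_i\in(0,1]$ in place of $c$. Put $\delta_i=(2^{-i}\kappa_i)^i$ for
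$i\ge1$. Choose disjoint intervals $I_i\subset(0,1)$ of length $\delta_i$, and
functions $\phi_i$ with
\[
\|\phi_i\|_\infty\le1,\qquad\|\phi_i\|_{q_i,*}\ge\kappa_i,\qquad
\|\phi_i\|_{p_1,*}\le\delta_i^{1/p_0}.
\]
The operator
\[
Tf=\sum_{i\ge1}2^{-i}\delta_i^{-1/p_0}\Big(\int_\Sigma f\phi_i\,d\sigma\Big)\one_{I_i}
\]
has norm at most $1$ from $H^{p_0}$ to $L^{p_0}$, and from $H^{p_1}$ to
$L^\infty\subset L^{p_1}$. If $p_0<p<p_1$ and $q_i\ge p$, its norm from $H^p$ to
$L^p$ is at least
\[
2^{-i}\kappa_i\,\delta_i^{1/p-1/p_0}=(2^{-i}\kappa_i)^{1-i(1/p_0-1/p)},
\]
and this tends to infinity with $i$.
\end{proof}

\end{document}
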